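\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\TR}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uS}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The isotropic $L_p$-Minkowski problem below $p=-n$]{A short proof of uniqueness for the isotropic $L_p$-Minkowski problem just below $p=-n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A20, 35J96, 35A02}
\keywords{$L_p$-Minkowski problem, uniqueness, Reilly formula, bifurcation}

\begin{abstract}
We give a short proof that the unit ball is the only solution of the isotropic $L_p$-Minkowski problem in $\R^n$, $n\ge3$, when $-n-n^{-3}<p<-n$.
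It uses no a priori estimate for solutions, no compactness argument and no Chou-Wang obstruction.
In a separate section we shorten the proof of the nonuniqueness theorem of Liu and Lu for $n\ge8$ and $p$ just above $-2n-3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and $p\in\R$.
The isotropic case of Lutwak's $L_p$-Minkowski problem \cite{Lutwak} is the equation
\begin{equation}\label{eq:main}
 \det(\nabla^2h+hI)=h^{p-1}\qquad\text{on }\uS
\end{equation}
for the positive support function $h$ of a convex body $K\subset\R^n$.
One solution is $h\equiv1$, and the question is whether there are others.

There are none for $-n<p<1$, by Brendle-Choi-Daskalopoulos \cite{BCD}.
At $p=-n$ the solutions are ellipsoids \cite{Calabi}, and for $p<-2n-3$ there are nonconstant solutions \cite{DLL}.
Hu-Ivaki \cite{HI26} proved uniqueness among unconditional bodies for $-n-1\le p<-n$.
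Without symmetry, uniqueness for $p$ slightly less than $-n$ was obtained recently in three independent papers, compared in Table~\ref{tab:1}.
All three use the Chou-Wang identity \cite{CW}, which says that $h^p\dd x$ is an isotropic measure, and all three need a uniform geometric estimate for solutions.

\begin{table}[ht]
\caption{Earlier proofs of uniqueness just below $p=-n$}\label{tab:1}
\small
\begin{tabular}{@{}lp{0.32\textwidth}p{0.44\textwidth}@{}}
\hline
Reference & Estimate for solutions & Remaining steps \\
\hline
Liu-Lu \cite{LL} & $C^k$ bounds & Compactness, Calabi's theorem, local rigidity\\
Rajpal \cite{Rajpal} & $C^0$ and $C^{2,\alpha}$ bounds & Spectral gap by compactness, projection onto eigenspaces\\
Wan \cite{Wan} & Position of the origin in the polar body & Spectral gap by Reilly's formula, projection onto eigenspaces\\
\hline
\end{tabular}
\end{table}

Our main purpose is to prove this result, \cite[Theorem~1.1]{LL}, with neither ingredient.

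\begin{theorem}\label{thm:1}
Let $n\ge3$ and $\varepsilon_n=n^{-3}$.
If $-n-\varepsilon_n<p<-n$, then $h\equiv1$ is the only positive solution of \eqref{eq:main}.
\end{theorem}

We also prove the companion result \cite[Theorem~1.2]{LL}.

\begin{theorem}\label{thm:2}
Let $n\ge8$, and let $G$ be the symmetry group of a regular $n$-simplex centered at the origin.
For some $\beta_n\in(0,n+3)$, equation \eqref{eq:main} has a nonconstant positive $G$-invariant solution whenever $-2n-3<p<-2n-3+\beta_n$.
\end{theorem}

The proof of Theorem~\ref{thm:1} is closest to that of Wan.
Like his, it takes the position vector of $\partial K$ as a test function, an idea of Ivaki-Milman \cite{IM} that was brought to the range $p<-n$ by Du \cite{Du}.
It also uses a stability form of the local Brunn-Minkowski inequality, Lemma~\ref{lem:gap}.
That lemma is not new.
The method is due to Kolesnikov-Milman \cite{KM}; see also Shenfeld-van Handel \cite[Theorem~6.1]{SvH} and, for the form needed here, \cite[Theorem~1.2]{Wan}.
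We include a complete proof.

The new step is Lemma~\ref{lem:id}.
Instead of projecting the test function onto eigenspaces, we compute the norm of its image under the linearized operator, with a weight based at the \emph{centroid} of $K$.
The result is an exact identity whose remainder has the right sign wherever the origin lies.
This one computation replaces the Chou-Wang identity, the projections and the estimates in Table~\ref{tab:1}.
We have not optimized $\varepsilon_n$.
Wan reaches the order $n^{-2}$ using the solution of the KLS conjecture, and Remark~\ref{rem:1} shows that Lemma~\ref{lem:id} and a recent preprint give $\varepsilon_n=1$.

For Theorem~\ref{thm:2} we keep the strategy of Liu-Lu, which is to find the direction of a bifurcating branch.
Only the calculation is shortened: integration by parts reduces it to a single moment.

Section~\ref{sec:2} fixes the notation and lists the facts we quote.
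Theorem~\ref{thm:1} is proved in Section~\ref{sec:3}, and Theorem~\ref{thm:2}, independently, in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

We write $D$ for Euclidean derivatives and $\nabla$, $\Delta$ for derivatives on $\uS$.
A comma denotes covariant differentiation in a local orthonormal frame $e_1,\dots,e_{n-1}$, and repeated indices are summed.
Integrals without a domain are over $\uS$.
Put $A_f=\nabla^2f+fI$.
Positive solutions of \eqref{eq:main} are smooth and have $A_h>0$ \cite[Proposition~1.2 and the subsequent remark]{CW}.

Let $K$ be any convex body whose support function $h$ is smooth with $A=A_h>0$, and let $(A^{ij})=A^{-1}$.
The point of $\partial K$ with outer normal $x$ is $X=hx+\nabla h$.
It satisfies $X_{,i}=A_{ij}e_j$, so the area element of $\partial K$ is $\dd S=\det A\dd x$.
Define
\[
 Jf=-A^{ij}(f_{,ij}+f\delta_{ij}),
\]
acting componentwise on vector-valued functions.
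The tensor $A_{ij,k}$ is totally symmetric, and hence $A^{ij}\det A$ is divergence free.
Therefore
\begin{equation}\label{eq:J}
 \int g\,Jf\dd S=\int A^{ij}(f_{,i}g_{,j}-fg\delta_{ij})\dd S,\qquad
 Jh=1-n,\qquad Jx=0 .
\end{equation}
In particular $J$ is symmetric with respect to $\dd S$.

Let $|K|$ be the volume and $b$ the centroid of $K$, and let
\[
 \tilde h=h-b\cdot x>0
\]
be the support function of $K-b$.
The divergence theorem in $K$ gives
\begin{equation}\label{eq:div}
\begin{gathered}
 \int x\dd S=0,\qquad \int h\dd S=\int\tilde h\dd S=n|K|,\\
 \int hX\dd S=(n+1)|K|\,b,\qquad \int|X|^2x\dd S=2|K|\,b .
\end{gathered}
\end{equation}

We quote two classical facts about convex bodies.
The first is that a multiple of the ellipsoid of inertia approximates $K$ within the factor $n$ \cite[Theorem~4.1]{KLS}.
That is, there is a positive definite symmetric matrix $T$ with
\begin{equation}\label{eq:T}
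 TB^n\subset K-b\subset n\,TB^n,
\end{equation}
where $B^n$ is the unit ball.
The second is the Payne-Weinberger inequality \cite{PW,Beb}: on a convex body $\Omega$ of diameter at most $d$,
\begin{equation}\label{eq:PW}
 \int_\Omega\varphi^2\le\frac{d^2}{\pi^2}\int_\Omega|D\varphi|^2
 \qquad\text{if }\varphi\in C^1(\Omega)\text{ and }\int_\Omega\varphi=0 .
\end{equation}

\section{Uniqueness}\label{sec:3}

The theorem follows from two lemmas.
The first holds for every body $K$ as in Section~\ref{sec:2}; only the second involves the equation.

\begin{lemma}\label{lem:gap}
If $f\in C^\infty(\uS)$ and $\int f\dd S=0$, then for some $v\in\R^n$,
\[
 \int\frac{(f-v\cdot x)^2}{\tilde h}\dd S\le n^3\int f\,Jf\dd S .
\]
\end{lemma}

\begin{lemma}\label{lem:id}
Let $h$ be a positive solution of \eqref{eq:main} with $p=-n-\delta$ and $0<\delta\le n+1$.
Put
\[
 c=\frac{n+1}{n}\,b,\qquad F=h(X-c),\qquad Q=\int F\cdot JF\dd S .
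\]
Then
\[
 \int F\dd S=0,\qquad Q\ge\delta\int|\nabla h|^2h\dd S,\qquad
 \int|JF|^2\tilde h\dd S\le\delta Q .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $h$ be a positive solution with $0<\delta<n^{-3}$.
Lemma~\ref{lem:gap}, applied to the components of $F$, gives a matrix $P$ with $\int|F-Px|^2\tilde h^{-1}\dd S\le n^3Q$.
Since $J$ is symmetric and $Jx=0$, the Cauchy-Schwarz inequality and Lemma~\ref{lem:id} yield
\[
 Q^2=\Big(\int(F-Px)\cdot JF\dd S\Big)^2\le n^3Q\int|JF|^2\tilde h\dd S\le n^3\delta\,Q^2 .
\]
Hence $Q=0$, and so $\nabla h=0$.
Now \eqref{eq:main} reads $h^{n-p}=1$.
\end{proof}

\subsection{An inequality for centered bodies}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Translating $K$ changes neither $J$ nor $\dd S$, so we may assume $b=0$ and $\tilde h=h$.
Take $T$ from \eqref{eq:T}.
Because $\int f\dd S=0$, the linear Neumann problem
\[
 Y=T^2Du,\qquad \DIV Y=0\ \text{ in }K,\qquad Y(X(x))\cdot x=f(x)\ \text{ on }\uS
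\]
has a solution $u\in C^\infty(K)$.
Put $M=T(D^2u)T$, and let $|M|$ be its Hilbert-Schmidt norm.

We first derive Reilly's inequality \cite{Reilly}, working with the vector field $Y$ as in \cite[Section~3.1]{Grisvard}.
Write $Y\circ X=fx+\xi$ with $\xi$ tangent to $\uS$.
Differentiation gives
\[
 (DY)e_j=A^{ij}\big[(f_{,i}-\xi_i)x+(f\delta_{ik}+\xi_{k,i})e_k\big].
\]
Since $\TR DY=0$, it follows that
\[
 x\cdot(DY)\xi=A^{ij}(f_{,i}-\xi_i)\xi_j,\qquad
 x\cdot(DY)x=-A^{ij}(f\delta_{ij}+\xi_{j,i}).
\]
Moreover $\DIV\big((DY)Y\big)=\TR\big((DY)^2\big)=|M|^2$.
We apply the divergence theorem and integrate the term $f\xi_{j,i}$ by parts:
\begin{equation}\label{eq:reilly}
 \int_K|M|^2=\int A^{ij}\big(2f_{,i}\xi_j-\xi_i\xi_j-f^2\delta_{ij}\big)\dd S\le\int f\,Jf\dd S .
\end{equation}
The last step uses \eqref{eq:J} and $A^{ij}(f_{,i}-\xi_i)(f_{,j}-\xi_j)\ge0$.

Next choose $v$ so that $W=T^{-1}(Y-v)$ has mean zero on $K$.
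Then $(DW)T=M$.
As $T^{-1}K\subset nB^n$, inequality \eqref{eq:PW} for the components of $W\circ T$ gives
\[
 \int_K|W|^2\le\frac{4n^2}{\pi^2}\int_K|M|^2\le\frac{n^2}2\int_K|M|^2 ,
\]
and also $|(DW)y|=|MT^{-1}y|\le n|M|$ for $y\in K$.
On the boundary we have $f-v\cdot x=W(X)\cdot Tx$, and $|Tx|\le h$ because $TB^n\subset K$.
Consequently
\[
\begin{split}
 \int\frac{(f-v\cdot x)^2}{h}\dd S
 &\le\int|W(X)|^2h\dd S=\int_K\DIV\big(|W|^2y\big)\\
 &\le\int_K\big((n+1)|W|^2+|(DW)y|^2\big)\le\frac{n^2(n+3)}2\int_K|M|^2 .
\end{split}
\]
Since $n+3\le2n$, the lemma follows from \eqref{eq:reilly}.
\end{proof}

\subsection{An identity for solutions}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
Put $V=n|K|$.
By \eqref{eq:div}, $\int hX\dd S=Vc$, which says that $\int F\dd S=0$.

We begin with a known formula for the position vector; cf.\ \cite{IM,HI25}.
From $X_{,i}=A_{ik}e_k$ and the symmetry of $A_{ik,j}$,
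\[
 A^{ij}h_{,i}X_{,j}=\nabla h,\qquad
 A^{ij}X_{,ij}=\nabla\log\det A-(n-1)x .
\]
By the equation, $h\nabla\log\det A=(p-1)\nabla h$.
The product rule then gives
\[
 -J(hX)=(n-1)X+2\nabla h+(p-1)\nabla h-(n-1)hx=-\delta\nabla h,
\]
and therefore
\begin{equation}\label{eq:JF}
 JF=\delta\nabla h+(n-1)c .
\end{equation}
Since $Jh=J\tilde h=1-n$ and $\int F\dd S=0$, the symmetry of $J$ shows that $\int h\,JF\dd S=\int\tilde h\,JF\dd S=0$.
By \eqref{eq:JF}, this means
\begin{equation}\label{eq:mean}
 \int h\nabla h\dd S=\int\tilde h\nabla h\dd S=-\frac{n-1}{\delta}Vc .
\end{equation}
Using \eqref{eq:JF}, \eqref{eq:mean} and $X\cdot\nabla h=|\nabla h|^2$, we obtain
\begin{align}
 Q=\int hX\cdot JF\dd S&=\delta\int|\nabla h|^2h\dd S+(n-1)V|c|^2,\label{eq:Q}\\
 \int|JF|^2\tilde h\dd S&=\delta^2\int|\nabla h|^2\tilde h\dd S-(n-1)^2V|c|^2 .\label{eq:N}
\end{align}
The first line proves the lower bound for $Q$.

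It remains to compare the weights $h$ and $\tilde h$.
We have $|\nabla h|^2x=|X|^2x-hX+h\nabla h$, and the three terms were integrated in \eqref{eq:div} and \eqref{eq:mean}.
Thus
\[
 \int|\nabla h|^2x\dd S=\Big(\frac2{n+1}-1-\frac{n-1}\delta\Big)Vc .
\]
Take the scalar product with $-\delta^2b=-\frac{n}{n+1}\delta^2c$ and write $s=\delta/(n+1)$.
This gives
\[
 \delta^2\int|\nabla h|^2(\tilde h-h)\dd S=n(n-1)(s+s^2)V|c|^2 .
\]
Together with \eqref{eq:Q} and \eqref{eq:N}, we arrive at
\[
 \delta Q-\int|JF|^2\tilde h\dd S=(n-1)(1-s)(n-1+ns)\,V|c|^2 .
\]
The right-hand side is nonnegative because $0<s\le1$.
\end{proof}

\begin{remark}\label{rem:1}
This remark is not used elsewhere.
The preprint \cite{LSX} of Liu-Sun-Xiong states the logarithmic Minkowski inequality
\[
 \int h_K\log\frac{h_{K'}}{h_K}\dd S_K\ge|K|\log\frac{|K'|}{|K|}
\]
for convex bodies $K,K'$ with centroids at the origin.
Granting it, one may take $\varepsilon_n=1$ in Theorem~\ref{thm:1}.
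Indeed, let $b=0$ and $\int f\dd S=0$.
Let $b_t=tv+O(t^2)$ be the centroid of the body with support function $h+tf$, and take $h_{K'}=h+tf-b_t\cdot x$.
Up to $O(t^3)$, the two sides equal $-\frac{t^2}2\int(f-v\cdot x)^2h^{-1}\dd S$ and $-\frac{t^2}2\int f\,Jf\dd S$.
So Lemma~\ref{lem:gap} holds with $1$ in place of $n^3$, and the proof of Theorem~\ref{thm:1} works for all $0<\delta<1$.
\end{remark}

\section{Nonuniqueness}\label{sec:4}

Let $a_0,\dots,a_n\in\uS$ be the vertices of the simplex, so that $a_i\cdot a_j=-1/n$ for $i\ne j$.
Put $s_k(x)=\sum_i(a_i\cdot x)^k$.
Then $s_1=0$ and $s_2=\frac{n+1}n|x|^2$.
A $G$-invariant polynomial is a symmetric polynomial in the $a_i\cdot x$.
Hence the invariant quadratic forms are the multiples of $|x|^2$, and the invariant cubic forms are the multiples of $s_3$.
The cubic $s_3$ is nonzero and harmonic.

Write $\av{\,\cdot\,}$ for the average over $\uS$, and let $\phi$ be a multiple of $s_3$ with $\av{\phi^2}=1$.
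Let $\sigma_k$ be the $k$th elementary symmetric function of the eigenvalues, evaluated at $A_\phi$ unless indicated otherwise.
Its derivative $\sigma_k^{ij}$ is divergence free and has trace $(n-k)\sigma_{k-1}$.
Set
\[
 q=2n+4,\qquad L=\Delta+3(n+1),\qquad g=\sigma_2-\tfrac12q(q+1)\phi^2 .
\]
Then $L\phi=0$ and $\sigma_1=-q\phi$.
The function $g$ is even, while $\phi$ is odd.

\begin{lemma}\label{lem:branch}
For small $t\ne0$, equation \eqref{eq:main} with $p=-2n-3+\beta(t)$ has a nonconstant positive $G$-invariant solution.
Here $\beta$ is continuous, $\beta(t)=Ct^2+O(t^3)$, and
\begin{equation}\label{eq:C}
 C=2\av{\psi g}+\av{\phi\sigma_3}+\tfrac16q(q+1)(q+2)\av{\phi^4},
\end{equation}
where $\psi$ is any $G$-invariant solution of $L\psi=-g$.
\end{lemma}

\begin{lemma}\label{lem:C}
If $n\ge8$, then $C>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By the two lemmas, $\beta(0)=0$ and $\beta(t)>0$ for small $t>0$.
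So the values of $\beta$ at these $t$ cover an interval $(0,\beta_n)$, and we may take $\beta_n<n+3$.
\end{proof}

\subsection{The branch}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Fix $\alpha\in(0,1)$.
The map
\[
 \Phi(\beta,\eta)=\det(I+A_\eta)-(1+\eta)^{\beta-q}
\]
is smooth from a neighborhood of $0$ in $\R\times C^{2,\alpha}(\uS)^G$ to $C^{0,\alpha}(\uS)^G$, where the superscript denotes invariant functions.
We have $\Phi(\beta,0)=0$ and $D_\eta\Phi(\beta,0)=L-\beta$.
On these spaces $L$ has kernel $\R\phi$ and range $\phi^\perp$, and $\partial_\beta D_\eta\Phi(0,0)\phi=-\phi$ lies outside the range.
Under these conditions, the Crandall-Rabinowitz theorem \cite[Theorems~1.7 and~1.18]{CR} gives a smooth curve of zeros $(\beta(t),\eta(t))$ with
\[
 \beta(0)=0,\qquad \eta(t)=t\phi+t^2\psi+O(t^3)\quad\text{in }C^{2,\alpha}.
\]
For small $t\ne0$, the function $1+\eta(t)$ is a nonconstant positive support function, and it solves \eqref{eq:main}.

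Along the curve, Taylor's formula gives
\[
 L\eta+\sigma_2(A_\eta)-\tfrac{q(q+1)}2\eta^2+\sigma_3(A_\eta)+\tfrac{q(q+1)(q+2)}6\eta^3
 =\beta\eta+O(t^4+|\beta|t^2).
\]
The terms of order $t^2$ give $L\psi+g=\beta'(0)\phi$.
Since $\av{\phi g}=0$, we get $\beta'(0)=0$ and $L\psi=-g$.
Now multiply the expansion by $\phi$ and average.
The term $L\eta$ drops out, and two integrations by parts give $\av{\phi\,\sigma_2^{ij}(A_\psi)_{ij}}=2\av{\psi\sigma_2}$.
What remains is $Ct^3=t\beta(t)+O(t^4)$, with $C$ as in \eqref{eq:C}.
Adding a multiple of $\phi$ to $\psi$ does not change $C$.
\end{proof}

\subsection{The direction of the branch}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
Put $u=\phi^2$, $w=|D\phi|^2=|\nabla\phi|^2+9u$ and $m=\av{u^2}$.
The invariant quadratic form $|D^2\phi|^2$ equals a constant $\kappa$ on $\uS$.
For a form of degree $\ell$ we have $\Delta=\Delta_{\R^n}-\ell(\ell+n-2)$ on $\uS$.
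Hence
\begin{equation}\label{eq:uw}
 \Delta u=2w-6(n+4)u,\qquad \Delta w=2\kappa-4(n+2)w .
\end{equation}
Averaging gives $\av w=3(n+4)$ and $\kappa=6(n+2)(n+4)$.
The relations $\av{\Delta\phi^4}=0$ and $\av{u\Delta w}=\av{w\Delta u}$ give
\begin{equation}\label{eq:mom}
 z:=\av{uw}=(n+10)m,\qquad \av{w^2}=\kappa+(n+8)z .
\end{equation}
We first express $C$ through $m$, and then compute $m$.

The tangential, mixed and normal blocks of $D^2\phi$ are $A_\phi+2\phi I$, $2\nabla\phi$ and $6\phi$.
Thus $|A_\phi|^2=\kappa-8w+4(n+14)u$, and $2\sigma_2=q^2u-|A_\phi|^2$ yields
\[
 g=-\tfrac12\kappa+4w-3(n+10)u .
\]
By \eqref{eq:mom},
\[
 \av g=-3(n+1)(n+2),\quad \av{gu}=z-\tfrac12\kappa,\quad \av{gw}=(n+2)z-\tfrac12(3n+4)\kappa .
\]
By \eqref{eq:uw}, the equation $L\psi=-g$ is solved by
\[
 \psi=\frac{(1-4\theta)\kappa}{6(n+1)}+\theta w-\frac{n+10}{n+7}u,\qquad \theta=\frac{2(n+4)}{(n+5)(n+7)} .
\]
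Therefore
\begin{equation}\label{eq:first}
 2\av{\psi g}=\frac{2(n^2-3n-34)z-(5n+23)\kappa}{(n+5)(n+7)}-(n-1)\kappa .
\end{equation}

For the cubic term, let $r=u+|\nabla\phi|^2=w-8u$, so that $\nabla r=2A_\phi\nabla\phi$.
Using $\sigma_3^{ij}=\sigma_2\delta_{ij}-\sigma_2^{il}(A_\phi)_{lj}$ and integrating by parts twice, we find
\[
\begin{split}
 3\av{\phi\sigma_3}
 &=(n-3)\av{u\sigma_2}-\av{\sigma_2|\nabla\phi|^2}+\tfrac12\av{\sigma_2^{ij}\phi_{,i}r_{,j}}\\
 &=\big\langle\sigma_2\big((n-2)u-2r\big)\big\rangle-(n^2-4)\av{ru}.
\end{split}
\]
Inserting $\sigma_2=g+(n+2)(2n+5)u$ and the averages above gives
\begin{equation}\label{eq:second}
 3\av{\phi\sigma_3}+\tfrac12q(q+1)(q+2)m=(n^3+6n^2+14n+108)m+\tfrac12(5n-6)\kappa .
\end{equation}
By \eqref{eq:C}, \eqref{eq:first} and \eqref{eq:second},
\begin{equation}\label{eq:Cm}
\begin{split}
 3(n+5)(n+7)C={}&(n^5+18n^4+127n^3+528n^2+1402n+1740)\,m\\
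 &-3(n+2)(n+4)(n^3+12n^2+65n+138).
\end{split}
\end{equation}

To find $m$, note that $H=s_4-\frac{3(n+1)}{n(n+2)}|x|^4$ is harmonic.
Since $|Ds_3|^2=\frac9n\big((n+1)s_4-s_2^2\big)$, on $\uS$ the function $w$ is a multiple of $H+\frac{2(n^2-1)}{n^2(n+2)}$.
The Funk-Hecke formula and direct evaluation give
\[
 \av{H\,(a_i\cdot x)^4}=\frac{24H(a_i)}{n(n+2)(n+4)(n+6)},\qquad
 H(a_i)=\frac{(n+1)^2(n-1)(n-2)}{n^3(n+2)} .
\]
Summing over $i$ gives $\av{Hs_4}=\av{H^2}$, and hence
\[
 \frac{\av{w^2}}{\av w^2}=1+\frac{6(n+1)(n-2)}{(n-1)(n+4)(n+6)} .
\]
Comparison with \eqref{eq:mom} yields
\[
 m=\frac{3(n+2)(n+4)(n^2+29n-42)}{(n-1)(n+6)(n+8)(n+10)} .
\]
Substituting in \eqref{eq:Cm}, we obtain
\[
 C=\frac{6(n+1)(n+2)^2(n+4)\,(2n^4+11n^3-110n^2-605n-570)}{(n-1)(n+5)(n+6)(n+7)(n+8)(n+10)},
\]
which agrees with the coefficient in \cite{LL} up to the normalization of $\phi$.
The quartic factor equals $1374$ at $n=8$, and its quotient by $n^3$ increases with $n$.
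So $C>0$ for $n\ge8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beb} M. Bebendorf, \emph{A note on the Poincar\'e inequality for convex domains}, Z. Anal. Anwendungen \textbf{22} (2003), 751--756.

\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

\bibitem{Calabi} E. Calabi, \emph{Complete affine hyperspheres. I}, Symposia Mathematica X, Academic Press, 1972, 19--38.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. \textbf{205} (2006), 33--83.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{Du} S.-Z. Du, \emph{Uniqueness of $L_p$ Minkowski problem in the supercritical range}, arXiv:2504.06946.

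\bibitem{DLL} S.-Z. Du, Y. Liu and J. Lu, \emph{Multiplicity and nonexistence for the $L_p$ dual Minkowski problem}, arXiv:2104.07426.

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, 1985.

\bibitem{HI25} Y. Hu and M. N. Ivaki, \emph{Stability of the cone-volume measure with near constant density}, Int. Math. Res. Not. (2025).

\bibitem{HI26} Y. Hu and M. N. Ivaki, \emph{Centro-affine Poincar\'e inequality: Unconditional convex bodies}, arXiv:2607.20223.

\bibitem{IM} M. N. Ivaki and E. Milman, \emph{Uniqueness of solutions to a class of isotropic curvature problems}, Adv. Math. \textbf{435} (2023), 109350.

\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. \textbf{13} (1995), 541--559.

\bibitem{KM} A. V. Kolesnikov and E. Milman, \emph{Local $L^p$-Brunn-Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. \textbf{277} (2022), no.~1360.

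\bibitem{LL} YanNan Liu and J. Lu, \emph{Remarks on uniqueness and nonuniqueness for the isotropic $L_p$-Minkowski problem with $p<-n$}, arXiv:2611.22527.

\bibitem{LSX} Yude Liu, Q. Sun and G. Xiong, \emph{The centered logarithmic Brunn-Minkowski inequality}, arXiv:2610.10152.

\bibitem{Lutwak} E. Lutwak, \emph{The Brunn-Minkowski-Firey theory. I. Mixed volumes and the Minkowski problem}, J. Differential Geom. \textbf{38} (1993), 131--150.

\bibitem{PW} L. E. Payne and H. F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.

\bibitem{Rajpal} D. Rajpal, \emph{Uniqueness of $L_p$ Minkowski problem in the supercritical range near the affine exponent}, arXiv:2611.27558.

\bibitem{Reilly} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

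\bibitem{SvH} Y. Shenfeld and R. van Handel, \emph{The extremals of Minkowski's quadratic inequality}, Duke Math. J. \textbf{171} (2022), 957--1027.

\bibitem{Wan} Y. Wan, \emph{Spectral gaps and uniqueness in the isotropic $L_p$ Minkowski problem}, arXiv:2509.08588, revised version of 2026.

\end{thebibliography}

\end{document}
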